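\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\Htr}{H^{\mathrm{tr}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
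\newcommand{\sy}[2]{\{#1\}_{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hg}{Hg}

\begin{document}

\title{Virasoro Constraints and Vanishing Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Virasoro constraints a closed formula for the Gromov--Witten invariants of a smooth hyperplane section, in all genera and with arbitrary descendants of vanishing classes, in terms of invariants with ambient insertions only. The formula applies when the vanishing cohomology has Hodge level at least two and one explicit combination of its Hodge numbers is non-zero. It comes from a larger symmetry, which needs no assumption on monodromy: the Galois conjugates of the Virasoro operators of a smooth projective variety yield a matrix $W_\infty$-algebra of constraints on its transcendental cohomology.
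\end{abstract}

\maketitle

\section{Introduction}

The Virasoro operators of a smooth complex projective variety $X$ depend on its Hodge decomposition. The Gromov--Witten invariants which they constrain are rational numbers, and do not change when $X$ is deformed. One generating function is therefore annihilated by many Virasoro algebras at once, and in this paper we work out the consequences. To state them we recall Givental's quantization formalism~\cite{Givental}, following the account of Coates--Givental--Tseng~\cite{CGT}.

\subsection{Descendant Potentials and Quantization}
\label{sec:quantization}

Let $X$ be connected of dimension $n$, and let $H=H^*(X;\CC)$ with the Poincar\'e pairing $(\cdot,\cdot)$. Coordinates along odd classes are odd variables, so that the pairing of two coordinate vectors is symmetric. For $\bt=\sum_a t_az^a\in H[z]$ put
\[
\cF^g(\bt)=\sum_{\beta,m}\frac{Q^\beta}{m!}\big\langle \bt(\psi),\dots,\bt(\psi)\big\rangle_{g,m,\beta},
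\qquad
\cD=\exp\Big(\sum_{g\geq0}\hbar^{g-1}\cF^g\Big),
\]
where $\beta$ ranges over $H_2(X;\ZZ)$ modulo torsion. The \emph{total descendant potential} $\cD$ is a formal series in $Q$ and $\bt$ with coefficients in $\CC(\!(\hbar)\!)$.

The space $\cH=H(\!(z^{-1})\!)$ has the symplectic form $\Omega(f,g)=\Res\,(f(-z),g(z))\,dz$ and Darboux coordinates $f=\sum_a q_az^a+\sum_a p_a(-z)^{-a-1}$. An infinitesimally symplectic operator $A$ has a \emph{quantization} $\hat A$. This is obtained from $\Omega(f,Af)/2\hbar$ by replacing $p_a$ with $\hbar\,\partial/\partial q_a$ and writing derivatives on the right. It acts on $\cD$ through the dilaton shift $\sum q_az^a=\bt-1z$. Thus $\hat A$ is the sum of a multiplication part, a first-order part, and a second-order part. The multiplication part vanishes if $A$ preserves $H[z]$. We have
\begin{equation}
\label{eq:cocycle}
[\hat A,\hat A']=-\widehat{[A,A']}+c(A,A'),
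\end{equation}
where the constant $c(A,A')$ comes from fully contracting the second-order part of each operator with the multiplication part of the other.

\subsection{Hodge Grading and Virasoro Constraints}

Let $\mu_0$ and $h$ act on $H^{p,q}(X)$ by $(p+q-n)/2$ and $p-q$ respectively, and let $\rho$ be cup product with $c_1(X)$. Put
\begin{align*}
l=z\frac{d}{dz}+\frac12+\mu_0+\frac{\rho}{z}, && l_0=l+\frac h2, && l_k=z^{-1}(zl_0)^{k+1}\quad(k\geq-1).
\end{align*}
The Virasoro operators are
\begin{equation}
\label{eq:Lk}
L_k=\hat l_k+\delta_{k,0}\,\tfrac14\str\big(\tfrac14-(\mu_0+\tfrac h2)^2\big).
\end{equation}
We say that $X$ \emph{satisfies the Virasoro constraints} if $L_k\cD=0$ for all $k\geq-1$.

Eguchi--Hori--Xiong and Katz conjectured that this is always so~\cite{EHX,Getzler}. The conjecture was proved for curves by Okounkov--Pandharipande~\cite{OP}, and for targets with semisimple quantum cohomology by Givental and Teleman~\cite{Givental,Teleman}. Coates--Givental--Tseng showed that it passes between a toric bundle and its base~\cite{CGT}. Guo--Zhang--Zhou treated Fano complete intersections in genus one with ambient insertions~\cite{GZZ}, and the preprint~\cite{OpenAI} treats all complete intersections in projective space. Most recently, Liu--Wang have posted a proof that every smooth projective variety satisfies the Virasoro constraints~\cite[Theorem~1]{LW}. They report that their argument is machine-generated and that they have not yet verified it independently. We use only its statement, and keep that statement as an explicit hypothesis.

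\subsection{Transcendental Classes}

The \emph{level} of a Hodge structure is the largest value of $|p-q|$ which occurs in it. Let $\Htr\subset H$ be spanned by the irreducible rational Hodge substructures of level at least two. Let $\cA$ be the smallest subalgebra of $\End H$ which is defined over $\QQ$ and contains $\Id$ and $h$. The orthogonal projection $\pi$ onto $\Htr$ is a central idempotent of $\cA$.

\begin{theorem}
\label{thm:W}
Suppose that $X$ satisfies the Virasoro constraints. There is an integer $N\geq1$ such that $\hat A\cD=0$ for every infinitesimally symplectic operator $A$ in the span of
\[
B\,z^w\,l^j,\qquad B\in\cA\pi,\quad j\geq0,\quad w-j\geq N.
\]
\end{theorem}

Since $[z^{-1},zl]=1$, these are the pseudo-differential operators of order at most $-N$ in the variable $zl$, with matrix coefficients. They form a Lie algebra of $W_\infty$ type. It contains the multiplication operators $Bz^w$, which lie in the Lie algebra of the twisted loop group.

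\begin{corollary}
\label{cor:reduction}
Suppose that $X$ satisfies the Virasoro constraints. There are numbers $b(k)$, independent of the genus, the degree, and the other insertions, with the following property. Call a descendant invariant \emph{reduced} if it has $k$ insertions from $\Htr$, carrying at most $b(k)$ cotangent line classes in total, and all other insertions are from $(\Htr)^\perp$. Then every descendant invariant of $X$ is a polynomial in reduced ones. The coefficients depend only on the Hodge structure of $H$, the Poincar\'e pairing, and $\rho$.
\end{corollary}

\noindent For comparison, Ionel's relations~\cite{Ionel}, which apply to arbitrary insertions, remove monomials in cotangent line classes once their degree reaches the genus.

\subsection{Vanishing Cohomology}

When the monodromy is large, transcendental insertions can be removed altogether. Let $V\subset H^n(X;\CC)$ be spanned by a rational Hodge substructure on which the Poincar\'e pairing is non-degenerate. Write $H^\amb=V^\perp$. Let $G$ be $SO(V)$ for $n$ even and $Sp(V)$ for $n$ odd, acting trivially on $H^\amb$. We call $V$ \emph{generic} if:
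\begin{enumerate}
\item $\rho V=0$, and $\cD$ is invariant under $G$;
\item $h^2$ is not a scalar on $V$.
\end{enumerate}
Let $\cD^\amb$ be the restriction of $\cD$ to $H^\amb[z]$. Let $L_k^\amb$ be the operators \eqref{eq:Lk} formed with $H^\amb$ in place of $H$. Put
\[
\Delta=\frac{(-1)^n}{16}\sum_{p+q=n}\big(1-(p-q)^2\big)\dim V^{p,q}.
\]
For $\by=\sum_ay_az^a\in V[z]$, define polynomials $g_k(\by)$ by
\begin{equation}
\label{eq:gaussian}
\cG_u:=\exp\Bigg(\frac1{2\hbar}\sum_{a,b\geq0}\frac{(y_a,y_b)\,u^{a+b+1}}{a!\,b!\,(a+b+1)}\Bigg)=\sum_{k\geq0}g_k(\by)\,u^k.
\end{equation}
We can now state our main theorem.

\begin{theorem}
\label{thm:main}
Suppose that $X$ satisfies the Virasoro constraints and that $V$ is generic. If $\Delta\neq0$ then, for $\bt\in H^\amb[z]$ and $\by\in V[z]$,
\begin{equation}
\label{eq:main}
\cD(\bt+\by)=-\frac1\Delta\sum_{k\geq0}\frac{g_k(\by)}{k+1}\,L_k^\amb\,\cD^\amb(\bt).
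\end{equation}
For any value of $\Delta$, the ambient potential satisfies the closed system of equations
\begin{equation}
\label{eq:closed}
\Big((j+k+1)\,L_j^\amb L_k^\amb+(k+1)\big(k+(j+1)\Delta\big)L_{j+k}^\amb\Big)\cD^\amb=0,\qquad j,k\geq0.
\end{equation}
\end{theorem}

The simplest case of \eqref{eq:main} is that of two insertions $v,v'\in V$. With $k=a+b+1$, and with double brackets denoting derivatives of $\cF^g$ at an ambient point, it reads
\[
\sum_{g\geq0}\hbar^{g}\,\langle\!\langle v\psi^a,v'\psi^b\rangle\!\rangle_g
=-\frac{(v,v')}{a!\,b!\,k(k+1)\,\Delta}\cdot\frac{L_k^\amb\cD^\amb}{\cD^\amb}.
\]

\begin{corollary}
\label{cor:sections}
Let $X$ be a smooth hyperplane section of a smooth connected projective variety $Y$. Suppose that $X$ satisfies the Virasoro constraints and that its vanishing cohomology $V$ has level at least two. Then $V$ is generic, and $H^\amb$ is the image of $H^*(Y;\CC)$. If $\Delta\neq0$, each genus-$g$ descendant invariant with $2j$ vanishing insertions is given by \eqref{eq:main} as a polynomial in ambient invariants of genus at most $g+j$. We have $\Delta\neq0$ whenever:
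\begin{enumerate}
\item $n$ is odd; or
\item $n$ is even and $\dim V$ is not divisible by $8$; or
\item $X$ is a hypersurface in $\PP^{n+1}$.
\end{enumerate}
\end{corollary}

\noindent Among projective hypersurfaces of dimension at least $2$ and degree at least $3$, the level condition fails only for cubics of dimension $2$, $3$, and $5$, and for quartic threefolds.

Vanishing classes are the part of the cohomology which quantum Lefschetz methods do not see. They are also an obstacle in the degeneration scheme of Maulik--Pandharipande~\cite{MP}. The closest earlier results concern complete intersections in projective space. Hu used monodromy to reduce the genus-zero primary potential to a function of the ambient variables and of $(y_0,y_0)$, which he studied by means of the WDVV equations~\cite{Hu}. Arg\"uz--Bousseau--Pandharipande--Zvonkine used monodromy to trade vanishing insertions for prescribed nodes, and obtained an algorithm in all genera from a theory of nodal relative invariants~\cite{ABPZ}. Our use of monodromy follows theirs. Formula \eqref{eq:main} requires only ordinary ambient descendants, and is linear in $\cD^\amb$.

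\begin{remark}
These results stop short of a full computation of Gromov--Witten theory. We do not determine $\cD^\amb$, and we prove identities between numbers, not between cycles. We obtain nothing for Hodge structures of level at most one. When $\Delta=0$ we get the expansion \eqref{eq:expansion} below, but cannot express its coefficients through $\cD^\amb$.
\end{remark}

\section{The Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The argument has two parts. Constraints which involve only the variables $\by$ force $\cD$ to be a superposition of the Gaussians $\cG_u$. The Virasoro constraints then compute the moments of this superposition. We carry out the second part here and the first in \S\ref{sec:claim}.

\subsection{The Gaussians}
\label{sec:gaussians}

Since $\rho$ is self-adjoint and kills $V$, the operators $l_k$ preserve the decomposition $H=H^\amb\oplus V$. Hence $L_k=L_k^\amb+L_k^V$, where $L_k^V$ involves only $\by$. On $V$ we have $l=z\,d/dz+1/2$. In particular
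\begin{align*}
L_{-1}^V=\frac{(y_0,y_0)}{2\hbar}+\sum_{a}y_{a+1}\frac{\partial}{\partial y_a}, && L_0^V1=\Delta, && L_k^V1=0\quad(k\geq1).
\end{align*}
Put $y(u)=\sum y_au^a/a!$. The exponent in \eqref{eq:gaussian} is $\frac1{2\hbar}\int_0^u(y(x),y(x))\,dx$, and the vector field in $L_{-1}^V$ replaces $y(x)$ by its derivative. Therefore $L_{-1}^V\cG_u=\partial_u\cG_u$, that is,
\begin{equation}
\label{eq:gk}
g_k=\frac1{k!}\,(L_{-1}^V)^k\,1.
\end{equation}
By \eqref{eq:cocycle}, $[L_k^V,L_{-1}^V]=(k+1)L_{k-1}^V$. The cocycle contributes here only for $k=1$, when it equals $\frac18\str_V(1-h^2)=2\Delta$. Commuting $L_k^V$ past $\exp(uL_{-1}^V)$ gives
\begin{equation}
\label{eq:primary}
L_k^V\,\cG_u=\big(u^{k+1}\partial_u+(k+1)\Delta\,u^k\big)\,\cG_u.
\end{equation}
This is the transformation law of a primary field of weight $\Delta$ at the point $u$, as in~\cite{BPZ}.

\subsection{The Expansion and Its Coefficients}

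Give $y_a$ the \emph{weight} $a+\frac12$. Then $g_k$ is homogeneous of weight $k$. It is non-zero, since $g_0=1$ and $g_k$ has a non-zero quadratic part for $k\geq1$.

\begin{claim*}
Under the hypotheses of Theorem~\ref{thm:main}, and for any value of $\Delta$, there are unique series $\cD_k(\bt)$ such that
\begin{equation}
\label{eq:expansion}
\cD(\bt+\by)=\sum_{k\geq0}g_k(\by)\,\cD_k(\bt).
\end{equation}
\end{claim*}

Assume the Claim. Setting $\by=0$ gives $\cD_0=\cD^\amb$. By \eqref{eq:primary}, the coefficient of $g_i$ in the equation $(L_k^\amb+L_k^V)\cD=0$ is
\begin{equation}
\label{eq:recursion}
L_k^\amb\cD_i+\big(i+(k+1)\Delta\big)\cD_{i+k}=0,\qquad i,k\geq0.
\end{equation}
For $i=0$ this says that $L_k^\amb\cD^\amb=-(k+1)\Delta\,\cD_k$, which proves \eqref{eq:main}. A second application of \eqref{eq:recursion} gives
\[
L_j^\amb L_k^\amb\cD^\amb=(k+1)\Delta\,\big(k+(j+1)\Delta\big)\,\cD_{j+k}.
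\]
Comparing with $L_{j+k}^\amb\cD^\amb=-(j+k+1)\Delta\,\cD_{j+k}$ proves \eqref{eq:closed}. Thus Theorem~\ref{thm:main} follows from the Claim.

\subsection{Where Do the Extra Constraints Come From?}

The operator $l_1$ contains the term $zh^2/4$. Conjugation by $G$ changes $h$ on $V$ and nowhere else, and it preserves $\cD$. Differences of conjugates of $l_1$ are therefore constraints in the variables $\by$ alone, and commutators produce more of them. We will see that the second-order parts of these constraints span nearly all quadratic expressions in the $\partial/\partial y_a$. This leaves room for just one invariant solution of each integer weight.

Without monodromy, Galois conjugation and the Hodge group serve the same purpose. Hodge symmetries of genus-zero invariants were used in~\cite{HMT,KKPY}. The generation of $W$-constraints by commutators is familiar from two-dimensional gravity~\cite{FKN}.

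\section{Conjugate Virasoro Algebras}
\label{sec:algebra}

In this section $X$ is any smooth projective variety which satisfies the Virasoro constraints.

\subsection{Symbols}

Let $f(s)$ be a polynomial whose coefficients are endomorphisms of $H$ commuting with $\mu_0$ and $\rho$. For $w\in\ZZ$ put
\[
\sy{f}{w}=z^w f\big(l+\tfrac w2\big).
\]
From $[l,z]=z$ we obtain
\begin{equation}
\label{eq:product}
\sy{f}{v}\,\sy{g}{w}=\sy{f(s+\tfrac w2)\,g(s-\tfrac v2)}{v+w}.
\end{equation}
Both $z$ and $l$ are skew for $\Omega$, so the $\Omega$-adjoint of $B\sy{s^j}{w}$ is $(-1)^{w-j}B^*\sy{s^j}{w}$. Here $B^*$ is the adjoint for the Poincar\'e pairing. We call $B\sy{s^j}{w}$ \emph{admissible} if it is infinitesimally symplectic. This means that $B^*=B$ when $w-j$ is odd, and $B^*=-B$ when $w-j$ is even. Note that $h^*=-h$.

We will use two consequences of \eqref{eq:product}. The first is
\begin{equation}
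\label{eq:comm1}
\big[B\sy{s}{v},\,B'z^w\big]=[B,B']\sy{s}{v+w}+\tfrac w2\,(BB'+B'B)\,z^{v+w}.
\end{equation}
For the second, put $E_C=\sy{s^2+C}{1}$. If $C$ commutes with $B$ then
\begin{equation}
\label{eq:comm2}
\big[E_C,\,B\sy{s^j}{w}\big]=(2w-j)\,B\sy{s^{j+1}}{w+1}+\sum_{1\leq i\leq (j+1)/2}(\alpha_iB+\alpha_i'\,CB)\sy{s^{j+1-2i}}{w+1}
\end{equation}
for some scalars $\alpha_i$, $\alpha_i'$. The sum is empty when $j=0$.

\subsection{The Lie Algebra of Constraints}

Let $\fa$ be the space of infinitesimally symplectic operators $A$ which are finite sums of terms $\sy{f}{w}$ with $w\geq1$, and which satisfy $\hat A\cD=0$.

Let $\Hg$ be the Hodge group of $H$, the smallest $\QQ$-subgroup of $GL(H)$ whose real points contain the circle $e^{i\theta h}$. It is reductive, because $H$ is polarizable, and its linear span is $\cA$. The algebra $\cA$ is generated by the conjugates of $h$ under $\Aut(\CC)$, and these lie in the complex Lie algebra of $\Hg$. Every element of $\cA$ commutes with $\mu_0$ and $\rho$.

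\begin{lemma}
\label{lem:Lie}
The space $\fa$ is a Lie algebra. It is stable under $\Aut(\CC)$ and under conjugation by $\Hg(\CC)$.
\end{lemma}

\begin{proof}
Let $w\geq1$. The operator $\sy{f}{w}$ never lowers cohomological degree. Those of its terms which lower the power of $z$ contain $\rho$, and so raise cohomological degree. The contractions in \eqref{eq:cocycle} are therefore supertraces of nilpotent operators of finite rank. They vanish, so $\fa$ is closed under commutators.

The correlators $\langle\,\cdot\,\psi^{a_1},\dots,\,\cdot\,\psi^{a_m}\rangle_{g,m,\beta}$, the pairing, the unit, $\mu_0$, and $\rho$ are all defined over $\QQ$. This gives stability under $\Aut(\CC)$. Since virtual fundamental classes are algebraic, all these tensors are invariant under $e^{i\theta h}$. Hence they are invariant under $\Hg$.
\end{proof}

\begin{lemma}
\label{lem:seed}
The operators $h\sy{s}{1}$, $E_{(h^2-1)/4}$, and $(h^3-h)z^2$ lie in $\fa$.
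\end{lemma}

\begin{proof}
Complex conjugation sends $h$ to $-h$. So $\fa$ contains $l_1$, $l_2$, and their conjugates:
\begin{align*}
l_1^\pm=\sy{(s\pm\tfrac h2)^2-\tfrac14}{1}, && l_2^\pm=\sy{(s\pm\tfrac h2)^3-(s\pm\tfrac h2)}{2}.
\end{align*}
The first two operators in the Lemma are $\frac12(l_1^+-l_1^-)$ and $\frac12(l_1^++l_1^-)$. By \eqref{eq:product},
\begin{align*}
\big[E_{(h^2-1)/4},\,h\sy{s}{1}\big]=\sy{hs^2-\tfrac14h^3}{2}, && \text{while} && l_2^+-l_2^-=\sy{3hs^2+\tfrac14h^3-h}{2}.
\end{align*}
The second of these minus three times the first is $(h^3-h)z^2$.
\end{proof}

\noindent The factor $h^3-h$ is the reason why level two is the threshold in our results.

\subsection{The Proof of Theorem~\ref{thm:W}}

\emph{Step 1.} Let $\Pi$ be the projection onto the sum of the $H^{p,q}$ with $|p-q|\geq2$. We show that $\Pi z^w\in\fa$ for all large odd $w$.

Suppose that $P(h)z^w\in\fa$ for a polynomial $P$. Commuting with $h\sy{s}{1}$ gives $hP(h)z^{w+1}\in\fa$ by \eqref{eq:comm1}. Hence also $h^3P(h)z^{w+3}\in\fa$. By Lemma~\ref{lem:seed} and \eqref{eq:comm2} we have $(h^3-h)\sy{s}{3}\in\fa$, and commuting with this gives $(h^3-h)P(h)z^{w+3}\in\fa$. Subtracting, we get $hP(h)z^{w+3}\in\fa$.

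We may thus multiply by $hz$ or by $hz^3$. Starting from $(h^3-h)z^2$, we obtain
\[
h^{w-1-2i}(h^2-1)\,z^w\in\fa\qquad\text{for }0\leq i\leq(w-2)/3.
\]
For odd $w$ these polynomials in $h$ are even, and they vanish at $0$ and $\pm1$. For large $w$, a Vandermonde determinant shows that some linear combination of them equals $1$ at $h=2,\dots,n$. This combination is $\Pi$.

\smallskip
\emph{Step 2.} Let $\mathcal Z$ be the space of self-adjoint central elements $B\in\cA$ such that $Bz^w\in\fa$ for all large odd $w$. We show that $\pi\in\mathcal Z$.

The space $\mathcal Z$ is closed under products. Indeed, if $B,B'\in\mathcal Z$ and $v$, $w$ are large and odd, then \eqref{eq:comm2} gives $B\sy{s}{v+1}\in\fa$, and \eqref{eq:comm1} gives $BB'z^{v+w+1}\in\fa$.

By Step~1 and Lemma~\ref{lem:Lie}, $\mathcal Z$ contains the projection $\overline\Pi$ of $\Pi$ to the $\Hg$-invariants. On an irreducible complex representation $U\subset H$ of $\Hg$, the operator $\overline\Pi$ acts by the rational number $\dim\Pi U/\dim U$. It has finitely many Galois conjugates, and their sum $\Sigma$ lies in $\mathcal Z$. Now $\Aut(\CC)$ permutes transitively the isomorphism types of the complex constituents of an irreducible rational representation. So $\Sigma$ has positive eigenvalues on $\Htr$ and vanishes on $(\Htr)^\perp$. Thus $\pi$ is a polynomial in $\Sigma$ with no constant term, and $\pi\in\mathcal Z$.

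\smallskip
\emph{Step 3.} Let $\cS^+$ be the space of self-adjoint $B\in\cA\pi$ such that $Bz^w\in\fa$ for all large odd $w$. Define $\cS^-$ in the same way, using skew-adjoint $B$ and even $w$. We show that $\cS^+\oplus\cS^-=\cA\pi$.

Averaging $E_{(h^2-1)/4}$ over $\Hg$ gives an element $E_C\in\fa$, where $C$ is self-adjoint and central in $\cA$. Let $x$ be a Galois conjugate of $h$, so that $x\sy{s}{1}\in\fa$, and let $B\in\cS^\pm$. The spaces $\cS^\pm$ are stable under $\Hg$, so $[x,B]\in\cS^\pm$. By \eqref{eq:comm2}, $[x,B]\sy{s}{w+1}\in\fa$ for large $w$ of the appropriate parity. Then \eqref{eq:comm1}, applied to $x\sy{s}{1}$ and $Bz^w$, shows that $xB+Bx\in\cS^\mp$.

It follows that $\cS^+\oplus\cS^-$ is stable under left multiplication by each $x$. It contains $\pi$, so it equals $\cA\pi$.

\smallskip
\emph{Step 4.} Since $\cA\pi$ is finite-dimensional, there is an $N\geq1$ such that $\fa$ contains every admissible $Bz^w$ with $B\in\cA\pi$ and $w\geq N$. Induction on $j$ now shows that $\fa$ contains every admissible $B\sy{s^j}{w}$ with $B\in\cA\pi$ and $w-j\geq N$. Indeed, in \eqref{eq:comm2} the coefficient $2w-j$ is non-zero, and the terms in the sum are admissible and covered by the induction hypothesis. These operators span the space in Theorem~\ref{thm:W}. \qed

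\subsection{The Proof of Corollary~\ref{cor:reduction}}

We need only the operators $A=\pi\sy{s^j}{w}$ with $w-j\geq N$ odd. They preserve $H[z]$ and kill $1z$. Taking coefficients in $\cD^{-1}\hat A\cD=0$ therefore gives
\begin{equation}
\label{eq:connected}
\sum_{i=1}^m\langle x_1,\dots,Ax_i,\dots,x_m\rangle_{g,m,\beta}=\text{(terms from the second-order part of $\hat A$)}
\end{equation}
for $x_i\in H[z]$. The right-hand side is a finite linear combination of invariants of genus $g-1$, and of products of two stable invariants which share the genus, the degree, and the $x_i$ between them. Order the triples $(g,\deg\beta,m)$ lexicographically, measuring degree by an ample class. By stability, every invariant on the right is smaller than those on the left.

Let $M=(\Htr[z])^{\otimes k}$, on which $A$ acts as the sum of its actions on the factors. By \eqref{eq:connected} and induction, it is enough to prove that $M/\sum_AAM$ is finite-dimensional. For then it is spanned by polynomials of degree at most some $b(k)$.

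Write $M=U\otimes\CC[z_1,\dots,z_k]$ with $U=(\Htr)^{\otimes k}$, and let $\mathsf W$ be the Weyl algebra in $z_1,\dots,z_k$. Each $A$ acts on $M$ by an element of $\End U\otimes\mathsf W$. Thus
\[
M\Big/\sum_AAM=\mathcal N\otimes_{\mathsf W}\CC[z_1,\dots,z_k],
\qquad\text{where}\quad
\mathcal N=(U\otimes\mathsf W)\Big/\sum_AA\,(U\otimes\mathsf W).
\]
The principal symbol of $A$ is the scalar $\sum_iz_i^{w-j}(z_i^2\xi_i)^j$, and it vanishes on the characteristic variety of the right $\mathsf W$-module $\mathcal N$. The monomials $a^rb^j$, with $r\geq N$ odd and $j\geq0$, interpolate any function which is odd in $a$ on a finite subset of $\{a\neq0\}$. So, at a point of the characteristic variety, the multiset of pairs $(z_i,z_i^2\xi_i)$ with $z_i\neq0$ is invariant under $(a,b)\mapsto(-a,b)$.

The indices with $z_i\neq0$ can therefore be matched in pairs $i,i'$ such that $z_{i'}=-z_i$ and $\xi_{i'}=\xi_i$. Hence the characteristic variety lies in a finite union of linear spaces of dimension $k$, and $\mathcal N$ is holonomic. The space $\mathcal N\otimes_{\mathsf W}\CC[z_1,\dots,z_k]=\mathcal N/\sum_i\mathcal N\partial_i$ is a de Rham cohomology group of $\mathcal N$. It is finite-dimensional by Bernstein's theorem~\cite[Chapter~1]{Bjork}. \qed

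\section{The Gaussian Expansion}
\label{sec:claim}

We now prove the Claim of \S\ref{sec:proof}. Let $V$ be generic. The group $G$ commutes with $l$ and preserves $\cD$, so it acts on $\fa$ by conjugation. We extend endomorphisms of $V$ by zero on $H^\amb$.

\subsection{Constraints Supported on $V$}

Write $\mathfrak{sl}(V)=\fg\oplus\fp$, where $\fg$ consists of the skew-adjoint operators and $\fp$ of the traceless self-adjoint ones. As $h^2$ is not scalar on $V$, Hodge symmetry gives $\dim V\geq3$, and $\dim V\geq4$ if $n$ is odd. So $V$ and $\fp$ are non-trivial irreducible representations of $G$. It follows that $[\fg,\fp]=\fp$. Also $[\fp,\fp]=\fg$, because $[\fp,\fp]\oplus\fp$ is an ideal of $\mathfrak{sl}(V)$.

Let $\fn$ be the span of the operators $B\sy{s^j}{w}$ of the following three types:
\begin{enumerate}
\item[(a)] $B\in\fp$, and $w-j\geq1$ is odd;
\item[(b)] $B\in\fg$, and $w-j\geq2$ is even;
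\item[(c)] $B=\Id_V$, and $w-j\geq3$ is odd.
\end{enumerate}

\begin{lemma}
\label{lem:n}
$\fn\subset\fa$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seed}, $\fa$ contains $E_{(h^2-1)/4}$ and its conjugates under $G$. Hence it contains $(\gamma h^2\gamma^{-1}-h^2)z$ for all $\gamma\in G$. The coefficients of $z$ here span a $G$-submodule of $\fp$, which is non-zero by Schur's lemma. Thus $\fp z\subset\fa$. Repeated commutators give all operators of types (a) and (b) with $j=0$.

Subtracting an element of $\fp z$ from $E_{(h^2-1)/4}$, we obtain $E_C\in\fa$ where $C$ preserves $H^\amb$ and is scalar on $V$. Choose $B\in\fp$ with $\tr B^2\neq0$; this is possible because the trace form is non-degenerate on $\fp$. By \eqref{eq:comm2}, $B\sy{s}{2}\in\fa$. By \eqref{eq:comm1}, $B^2z^{w+2}\in\fa$ for all odd $w\geq1$. Modulo $\fp$, the operator $B^2$ is a non-zero multiple of $\Id_V$. This gives type (c) with $j=0$.

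Each type now follows for all $j$ by induction, using \eqref{eq:comm2}.
\end{proof}

\begin{lemma}
\label{lem:existence}
Each $g_k$ is $G$-invariant and is annihilated by $\hat A$ for all $A\in\fn$.
\end{lemma}

\begin{proof}
Invariance is clear from \eqref{eq:gaussian}. Elements of $\fn$ preserve $V[z]$, so their quantizations kill $g_0=1$. By \eqref{eq:product},
\[
\big[z^{-1},B\sy{s^j}{w}\big]=B\sy{(s+\tfrac12)^j-(s-\tfrac12)^j}{w-1},
\]
so $[z^{-1},\fn]\subset\fn$. The cocycle $c(z^{-1},B\sy{s^j}{w})$ vanishes for reasons of weight unless $w=1$. In that case $j=0$ and $B\in\fp$, and the cocycle is a multiple of $\tr B=0$. Thus commutation with $L_{-1}^V$ preserves the quantization of $\fn$. The Lemma follows from \eqref{eq:gk}.
\end{proof}

\subsection{The Second-Order Parts}

Let $R$ be the graded-commutative algebra of differential operators in $\by$ with constant coefficients. For $e\in V$, let $\partial_a(e)\in R$ be the derivative with respect to $y_a$ in the direction $e$. For $B\in\End V$, let $P_{ab}(B)\in R$ be the operator which corresponds to the quadratic form $(p_a,Bp_b)$. Then $P_{ba}(B)=P_{ab}(B^*)$. Let $I\subset R$ be the ideal generated by the second-order parts of the $\hat A$ for $A\in\fn$.

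\begin{lemma}
\label{lem:ideal}
The quotient $R/I$ vanishes in degrees three and higher. Its degree-two part has dimension at most one in each weight.
\end{lemma}

\begin{proof}
On $V$, the operator $B\sy{f}{w}$ sends $v(-z)^{-b-1}$ to $(-1)^{b+1}f\big(\frac{a-b}2\big)\,Bv\,z^a$, where $a=w-1-b$. So the second-order part of its quantization is
\begin{equation}
\label{eq:laplacian}
-\frac\hbar2\sum_{a+b=w-1}c_{ab}\,P_{ab}(B),\qquad c_{ab}=(-1)^bf\big(\tfrac{a-b}2\big).
\end{equation}
The numbers $\frac{a-b}2$ form a symmetric set of $w$ points. Hence $f\mapsto(c_{ab})$ is a bijection from polynomials of degree at most $w-1$ to arrays. Symmetric arrays correspond to the span of the $s^j$ with $w-j$ odd, and antisymmetric arrays to the span of those with $w-j$ even.

Type (a) therefore yields every symmetric array for $B\in\fp$, and type (b) yields every antisymmetric array for $B\in\fg$. So $P_{ab}(B)\in I$ for all $a$, $b$ and all traceless $B$. The degree-two part of $R/I$ in weight $w$ is thus spanned by the $P_{ab}(\Id_V)=P_{ba}(\Id_V)$ with $a+b=w-1$. Type (c) yields a hyperplane in the space of symmetric arrays. This proves the second statement.

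Taking $B$ of rank one, we see that in $R/I$
\[
\partial_a(e)\,\partial_b(e')=(e,e')\,\sigma_{ab}
\]
for some elements $\sigma_{ab}$. Given $e''\in V$, choose $e'\neq0$ orthogonal to $e''$, and then $e$ with $(e,e')=1$. We get
\[
\sigma_{ab}\,\partial_c(e'')=\partial_a(e)\,\partial_b(e')\,\partial_c(e'')=\partial_a(e)\,(e',e'')\,\sigma_{bc}=0.
\]
So every cubic monomial vanishes in $R/I$.
\end{proof}

\subsection{The Proof of the Claim}

Consider the space of $G$-invariant polynomials $F(\by)$ over $\CC(\!(\hbar)\!)$ which are homogeneous of weight $w>0$ and are annihilated by $\hat A$ for all $A\in\fn$. Such an $F$ has no constant term because $w>0$, and no linear term by invariance.

Each $\hat A$ is the sum of a first-order part, which preserves the degree in $\by$, and a second-order part, which lowers it by two. The component of $F$ of lowest degree is therefore annihilated by $I$. By Lemma~\ref{lem:ideal}, if $F\neq0$ then this component is quadratic. In particular $w$ is an integer. Moreover $F$ is determined by its quadratic part, which by the same Lemma lies in a space of dimension at most one. By Lemma~\ref{lem:existence}, $F$ is a multiple of $g_w$.

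Now take the coefficient of any monomial in $Q$ and $\bt$ in $\cD(\bt+\by)$. It is $G$-invariant, and by Lemma~\ref{lem:n} it is annihilated by the quantization of $\fn$. The quantization of $B\sy{s^j}{w}$ is homogeneous of weight $-w$, so the same holds for each weight component of this coefficient. These components are polynomials, and hence are multiples of the $g_k$. This proves \eqref{eq:expansion}. Uniqueness holds because the $g_k$ are non-zero and have different weights. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Hyperplane Sections}

It remains to prove Corollary~\ref{cor:sections}.

\subsection{Monodromy}

By the Lefschetz theorems, $H$ is the orthogonal direct sum of $V$ and the image of $H^*(Y;\CC)$. That image is preserved by $\rho$. Hence so is $V$, and $\rho V=0$ for degree reasons.

The monodromy group $\Gamma$ of the family of smooth hyperplane sections acts trivially on $H^\amb$ and irreducibly on $V$. By Deligne's theorem, its Zariski closure in $GL(V)$ is $Sp(V)$ if $n$ is odd, and is either $O(V)$ or finite if $n$ is even; see \cite[\S4.4]{Deligne} and \cite[Chapter~10]{PS}.

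The Hodge decomposition of $V$ is not flat. Otherwise $h|_V$ would commute with $\Gamma$, so it would be a scalar of trace zero, contrary to the assumption on the level. By the theorem of the fixed part, applied on a finite cover, it follows that $\Gamma$ is infinite. It also follows that $h^2$ is not scalar on $V$. For then $V$ would equal $V^{p,q}\oplus V^{q,p}$ with $p-q\geq2$, and this decomposition is flat by Griffiths transversality.

Gromov--Witten invariants are preserved by the simultaneous action of $\Gamma$ on insertions and degrees. If $n\geq3$ then $\Gamma$ fixes the degrees. If $n=2$, a degree with a non-zero invariant has a finite orbit, since there are finitely many effective classes of bounded degree. Its component in $V$ is then fixed by $SO(V)$, so it is zero, and again $\Gamma$ fixes the degree. Each correlator is therefore invariant under $\Gamma$, and hence under $G$. So $V$ is generic.

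\subsection{The Bound on the Genus}

Put $m_k=\cD_k/\cD^\amb$. The part of \eqref{eq:expansion} which is quadratic in $\by$ gives
\begin{equation}
\label{eq:twopoint}
\sum_{g\geq0}\hbar^g\,\langle\!\langle v\psi^a,v'\psi^b\rangle\!\rangle_g=\frac{(v,v')}{a!\,b!\,(a+b+1)}\,m_{a+b+1}.
\end{equation}
So $m_k$ contains no negative powers of $\hbar$. If $\Delta\neq0$ then, by \eqref{eq:recursion}, the coefficient of $\hbar^e$ in $m_k$ involves only ambient invariants of genus at most $e+1$. The part of $\log\sum_kg_km_k$ of degree $2j$ in $\by$ is $\hbar^{-j}$ times a polynomial in the $m_k$. Its coefficient of $\hbar^{g-1}$ thus involves only ambient invariants of genus at most $g+j$.

\subsection{The Non-Vanishing of $\Delta$}

If $n$ is odd then every term in $\Delta$ is non-negative, and those with $|p-q|\geq3$ are positive. If $n$ is even then $16\Delta=\dim V-\tr_Vh^2$, and $\tr_Vh^2$ is divisible by $8$. This settles cases (1) and (2).

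For case (3), let $X$ have degree $d\geq3$, and let $k=n+2$ be even. By Griffiths' description of primitive cohomology~\cite{Griffiths}, the eigenvalues of $h$ on $V$ are the numbers $\sum_i(d-2a_i)/d$. Here $(a_1,\dots,a_k)\in\{1,\dots,d-1\}^k$ and $d$ divides $\sum_ia_i$. We impose the divisibility by averaging over $d$th roots of unity $\zeta$. For $r=0,1,2$, the sums $\sum_{a=1}^{d-1}(d-2a)^r\zeta^a$ are
\begin{align*}
&d-1,\quad0,\quad\tfrac13d(d-1)(d-2) && \text{if }\zeta=1,\\
&{-1},\quad id\cot\varphi,\quad 2d\csc^2\varphi-d^2 && \text{if }\zeta=e^{2i\varphi}\neq1.
\end{align*}
Using $\sum_{\zeta\neq1}\cot^2\varphi=\frac13(d-1)(d-2)$, we find
\begin{align*}
\dim V=\frac{(d-1)^k+d-1}{d}, && \tr_Vh^2=\frac{k(d-2)}{3d}\big(\dim V-(k-1)(d-1)\big).
\end{align*}
Hence $\Delta=0$ if and only if
\[
\big(k(d-2)-3d\big)\big((d-1)^{k-1}+1\big)=k(k-1)\,d(d-2).
\]
For $k=4$ this reads $(d-8)(d^2-3d+3)=12(d-2)$. The left side is smaller for $d\leq9$ and larger for $d\geq10$. For $k\geq6$ the first factor must be positive, which forces $d\geq5$ if $k=6$ and $d\geq4$ if $k=8$. In these cases, and for all $d\geq3$ when $k\geq10$, we have $(d-1)^{k-3}>k(k-1)$. The left side is then larger. So $\Delta\neq0$, and Corollary~\ref{cor:sections} is proved. \qed

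\subsection{A Check: Lines on a Cubic Fourfold}

Let $X$ be a cubic fourfold and let $\ell$ be the class of a line. Let $p\colon U\to F$ be the universal line over the variety of lines on $X$, and let $\sigma$ be the Pl\"ucker class. For $v,v'\in V$, the Beauville--Donagi isomorphism~\cite{BD} and the Fujiki relation give
\begin{align*}
\langle v,v,v,v\rangle_{0,4,\ell}=\int_F(p_*v)^4=3(v,v)^2, && \int_F\sigma^2\,p_*v\;p_*v'=-6(v,v').
\end{align*}
By the first formula and the quartic part of \eqref{eq:expansion}, at $\bt=0$ the coefficient of $Q^\ell$ in $m_2$ is $\hbar$. So \eqref{eq:twopoint} predicts the genus-one invariant
\[
\langle v\psi,v'\rangle_{1,2,\ell}=\tfrac12(v,v').
\]

We can confirm this without the Virasoro constraints. We have $\Mbar_{1,0}(X,\ell)=\Mbar_{1,1}\times U$, with virtual class $c_3(\nu)-\lambda_1c_2(\nu)$, where $\nu=T_X/T_{U/F}$. Only the second term contributes. The hyperplane class kills $v$, so $v\,c_2(\nu)=v\,\sigma^2$ on $U$. Two configurations of marked points occur: both lie on the line, or the first lies on the elliptic tail and the second on the line. Each contributes $-\frac1{24}\int_F\sigma^2\,p_*v\;p_*v'=\frac14(v,v')$, in agreement with the prediction.

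\begin{thebibliography}{99}

\bibitem{ABPZ}
H.~Arg\"uz, P.~Bousseau, R.~Pandharipande, and D.~Zvonkine.
\newblock Gromov--Witten theory of complete intersections via nodal invariants.
\newblock {\em J. Topol.}, 16(1):264--343, 2023.

\bibitem{BD}
A.~Beauville and R.~Donagi.
\newblock La vari\'et\'e des droites d'une hypersurface cubique de dimension~4.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem{BPZ}
A.~Belavin, A.~Polyakov, and A.~Zamolodchikov.
\newblock Infinite conformal symmetry in two-dimensional quantum field theory.
\newblock {\em Nuclear Phys. B}, 241:333--380, 1984.

\bibitem{Bjork}
J.-E. Bj\"ork.
\newblock {\em Rings of differential operators}.
\newblock North-Holland, Amsterdam, 1979.

\bibitem{CGT}
T.~Coates, A.~Givental, and H.-H. Tseng.
\newblock Virasoro constraints for toric bundles.
\newblock {\em Forum Math. Pi}, 12, 2024.

\bibitem{Deligne}
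P.~Deligne.
\newblock La conjecture de Weil.~II.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 52:137--252, 1980.

\bibitem{EHX}
T.~Eguchi, K.~Hori, and C.-S. Xiong.
\newblock Quantum cohomology and Virasoro algebra.
\newblock {\em Phys. Lett. B}, 402:71--80, 1997.

\bibitem{FKN}
M.~Fukuma, H.~Kawai, and R.~Nakayama.
\newblock Infinite dimensional Grassmannian structure of two-dimensional quantum gravity.
\newblock {\em Comm. Math. Phys.}, 143:371--403, 1992.

\bibitem{Getzler}
E.~Getzler.
\newblock The Virasoro conjecture for Gromov--Witten invariants.
\newblock In {\em Algebraic geometry: Hirzebruch 70}, Contemp. Math. 241, pages 147--176. Amer. Math. Soc., 1999.

\bibitem{Givental}
A.~Givental.
\newblock Gromov--Witten invariants and quantization of quadratic Hamiltonians.
\newblock {\em Mosc. Math. J.}, 1(4):551--568, 2001.

\bibitem{Griffiths}
P.~Griffiths.
\newblock On the periods of certain rational integrals. I, II.
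\newblock {\em Ann. of Math. (2)}, 90:460--541, 1969.

\bibitem{GZZ}
S.~Guo, Q.~Zhang, and Y.~Zhou.
\newblock Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections.
\newblock arXiv:2608.29870, 2026.

\bibitem{HMT}
C.~Hertling, Yu.~Manin, and C.~Teleman.
\newblock An update on semisimple quantum cohomology and $F$-manifolds.
\newblock {\em Proc. Steklov Inst. Math.}, 264:62--69, 2009.

\bibitem{Hu}
X.~Hu.
\newblock Big quantum cohomology of Fano complete intersections.
\newblock arXiv:1501.03683, 2015.

\bibitem{Ionel}
E.-N. Ionel.
\newblock Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$.
\newblock {\em Invent. Math.}, 148:627--658, 2002.

\bibitem{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev, and T.~Y. Yu.
\newblock Birational invariants from Hodge structures and quantum multiplication.
\newblock arXiv:2508.05105, 2025.

\bibitem{LW}
X.~Liu and C.~Wang.
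\newblock An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants.
\newblock arXiv:2612.22837, 2026.

\bibitem{MP}
D.~Maulik and R.~Pandharipande.
\newblock A topological view of Gromov--Witten theory.
\newblock {\em Topology}, 45:887--918, 2006.

\bibitem{OP}
A.~Okounkov and R.~Pandharipande.
\newblock Virasoro constraints for target curves.
\newblock {\em Invent. Math.}, 163:47--108, 2006.

\bibitem{OpenAI}
OpenAI.
\newblock Virasoro constraints for projective complete intersections.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PS}
C.~Peters and J.~Steenbrink.
\newblock {\em Mixed Hodge structures}.
\newblock Springer, Berlin, 2008.

\bibitem{Teleman}
C.~Teleman.
\newblock The structure of 2D semi-simple field theories.
\newblock {\em Invent. Math.}, 188:525--588, 2012.

\end{thebibliography}
\end{document}
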